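\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{\bf Infinitely many sign-changing solutions for the Schr\"odinger-Poisson system with an arbitrary confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
-\Delta u+V(x)u+\la\phi u=f(u),\qquad -\Delta\phi=u^2
\]
in $\R^3$ or in any open subset of $\R^3$. For $f(u)=|u|^{p-2}u$ we obtain infinitely many sign-changing solutions for every $p\in(3,6)$, every $\la>0$ and every $V\ge0$ for which the energy space embeds compactly in $L^2$. This removes the condition $2V+x\cdot\na V\ge0$ used by Liu, Wang and Zhang for $p<4$, and the bound $p>3$ is optimal. The result covers nonlinearities that grow faster than $u^2$ at an arbitrarily slow rate, under a monotonicity condition at infinity. The proof rests on an a priori estimate in terms of the Morse index, which takes the place of the Poho\v zaev identity.
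\end{abstract}

\section{Introduction and main results}

We look for bound states, and above all for sign-changing ones, of the Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V(x)u+\la\phi u=f(u)&\text{in }\Omega,\\
-\Delta\phi=u^2&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\la>0$, the set $\Omega$ is $\R^3$ or any other nonempty open subset of $\R^3$, and $u\in H^1_0(\Omega)$, $\phi\in\mathcal D^{1,2}_0(\Omega)$. The system governs standing waves of charged particles that move in an external potential $V$ and in their own electrostatic potential $\phi$; see \cite{BF}. We call a solution sign-changing, nonnegative or nonpositive when $u$ is so.

The nonlocal part of the energy is quartic, so for $f(u)=|u|^{p-2}u$ the usual proof that Palais-Smale sequences are bounded needs $p\ge4$. For $V=1$ on $\R^3$, Ruiz \cite{Ruiz} found positive solutions for all $p\in(3,6)$, and showed that there is no nontrivial solution if $2<p\le3$ and $\la\ge\frac14$. Ambrosetti and Ruiz \cite{AR} obtained infinitely many radial solutions for $p\in(3,6)$. When $3<p<4$ these works depend on dilations, through the Poho\v zaev identity. For a nonconstant potential this leads to a sign condition on $2V+x\cdot\na V$; see Zhao and Zhao \cite{ZZ}. On smooth bounded domains, Ruiz and Siciliano \cite{RS} studied the dependence on $p$ and $\la$ with the monotonicity trick.

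Sign-changing solutions were constructed in \cite{Ianni,KS,WZ} for exponents $p\ge4$ or $p>4$. The range $3<p<4$ was reached by Liu, Wang and Zhang \cite{LWZ}, who took $\Omega=\R^3$, $\la=1$ and made the following assumptions, where $F(t)=\int_0^tf$.
\begin{itemize}
\item[$(V_0)$] $V\in C(\R^3,\R^+)$ and $V(x)\to\infty$ as $|x|\to\infty$.
\item[$(V_1)$] $V$ is differentiable, $x\cdot\na V\in L^q(\R^3)$ for some $q\in[\frac32,\infty]$, and $2V+x\cdot\na V\ge0$ a.e.
\item[$(f_1)$] $f\in C(\R,\R)$ and $f(t)=o(t)$ as $t\to0$.
\item[$(f_2)$] $f(t)=O(|t|^{p-1})$ as $|t|\to\infty$, for some $p\in(3,6)$.
\item[$(f_3)$] For some $\mu>3$, $tf(t)\ge\mu F(t)>0$ whenever $t\ne0$.
\end{itemize}
They proved that there is a sign-changing solution, that there are infinitely many if $f$ is odd, and that $(V_1)$ is not needed when $\mu>4$. Their theorem was carried over to radial solutions with constant potential by Guo and Wang \cite{GW}, and to the $p$-Laplacian in \cite{RZCG}. Liu and Mosconi \cite{LM} obtained a nontrivial solution for indefinite potentials. They require $2V+x\cdot\na V\ge0$ only for large $|x|$, together with a bound on $|x\cdot\na V|$. For a related problem on bounded domains, sign-changing solutions with $p<4$ and small $\la$ were found in \cite{YZY}.

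As far as we know, the available results for $3<p<4$ and a prescribed $\la$ all restrict the behaviour of $V$ or $\Omega$ under dilations. Our purpose is to show that no such restriction is needed. We assume only compactness.
\begin{itemize}
\item[$(V)$] $V\in L^1_{\rm loc}(\Omega)$, $V\ge0$, and the set of $u\in H^1_0(\Omega)$ with $\int_\Omega(|\na u|^2+(1+V)u^2)\le1$ is relatively compact in $L^2(\Omega)$.
\end{itemize}
This is automatic for bounded $\Omega$ and $0\le V\in L^1_{\rm loc}(\Omega)$. For $\Omega=\R^3$ it follows from $(V_0)$, and from the weaker condition of \cite{BW}. In place of $(f_3)$ we use two conditions at infinity.
\begin{itemize}
\item[$(f_4)$] $tf(t)/|t|^3\to+\infty$ as $|t|\to\infty$.
\item[$(f_5)$] For some $\delta,t_0>0$, the function $f(t)/|t|^{1+\delta}$ is nondecreasing on $(-\infty,-t_0]$ and on $[t_0,\infty)$.
\end{itemize}
Condition $(f_4)$ is weaker than $(f_3)$, and $(f_5)$ is a monotonicity condition of Nehari type. Here is our main result.

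\begin{theorem}\label{T1}
Assume $(V)$, $(f_1)$, $(f_2)$, $(f_4)$ and $(f_5)$, and let $\la>0$. Then \eqref{SP} has a sign-changing solution, as well as nontrivial nonnegative and nonpositive solutions. If $f$ is odd, then \eqref{SP} has a sequence of sign-changing solutions whose energies tend to $+\infty$.
\end{theorem}

\begin{corollary}\label{C1}
Let $f(u)=|u|^{p-2}u$, $3<p<6$ and $\la>0$. Then \eqref{SP} has infinitely many sign-changing solutions on $\R^3$ for every $V$ satisfying $(V_0)$, and on every bounded open set for every locally integrable $V\ge0$.
\end{corollary}

\begin{remark}
Theorem \ref{T1} applies to the potential $|x|^2+|x|\sin|x|^2$, which is given in \cite{LM} as one that the Poho\v zaev condition excludes, and to nowhere differentiable potentials. It also applies to $f(t)=|t|t\log(1+|t|)$, which violates $(f_3)$.
\end{remark}

\begin{remark}
The bound $p>3$ cannot be improved, and the limit in $(f_4)$ cannot be allowed to be finite. This is Ruiz's argument \cite{Ruiz}. Testing the second equation with $|u|$ gives $2\int|u|^3\le\int|\na u|^2+\int\phi u^2$. If $\la=1$, $V\ge1$ and $f(u)=|u|^{p-2}u$ with $2<p\le3$, then the first equation and $|u|^p\le u^2+|u|^3$ give $\int|\na u|^2+\int\phi u^2\le\int|u|^3$. Hence $u=0$.
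\end{remark}

Condition $(f_5)$ does not follow from $(f_3)$. For nonlinearities that satisfy only $(f_1)$-$(f_3)$ we have two further results. Since $(f_3)$ persists when $\mu$ is lowered, we may take $\mu\in(3,4)$. Put
\[
\kappa_\mu=\frac{2(\mu-2)}{4-\mu},
\]
so that $\kappa_\mu>2$, and $\kappa_\mu\to\infty$ as $\mu\to4$. Consider the condition
\begin{itemize}
\item[$(V_2)$] $V\in L^\infty_{\rm loc}(\R^3)$, and for some $\kappa<\kappa_\mu$ and $R_0>0$ one has $\kappa V+x\cdot\na V\ge0$ in the sense of distributions in $\{|x|>R_0\}$.
\end{itemize}

\begin{theorem}\label{T2}
Let $\Omega=\R^3$ and $\la>0$, and assume $(V)$, $(V_2)$ and $(f_1)$-$(f_3)$. Then \eqref{SP} has a sign-changing solution, and infinitely many if $f$ is odd.
\end{theorem}

\begin{theorem}\label{T3}
Assume $(V)$ and $(f_1)$-$(f_3)$. Then for almost every $\la>0$, \eqref{SP} has a sign-changing solution, and infinitely many if $f$ is odd.
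\end{theorem}

\begin{remark}
Since $(V_1)$ implies $(V_2)$ with $\kappa=2$, Theorem \ref{T2} contains \cite[Theorem 1.2]{LWZ}. An exponent-dependent condition similar to $(V_2)$ is imposed on a weight in the nonlocal term in \cite{DMT}. We do not know whether $(V)$ and $(f_1)$-$(f_3)$ alone suffice for every $\la$. By the three theorems, a counterexample would have to violate $(f_5)$, lie outside the scope of Theorem \ref{T2}, and have $\la$ in a null set.
\end{remark}

We now describe the proofs. Following \cite{LWZ}, we add to $f$ a small term of higher order, and we also smooth $f$. For the perturbed problems we find sign-changing solutions whose energies and Morse indices are bounded independently of the perturbation. Instead of invariant sets of a flow, we use a barrier term that sends the energy to $-\infty$ on the positive and negative cones and creates no critical point at positive levels. A standard minimax principle then applies. The index bound for that principle goes back to Lazer and Solimini \cite{LS}, and our proof follows the idea of Fang and Ghoussoub \cite{FG}. For indices of sign-changing solutions of local problems, see \cite{BCW}.

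The main step is to show that a bound on the Morse index implies
\[
\|u\|_2^2\le C(1+\|u\|_3).
\]
The nonlocal energy is then at most $C(1+\|u\|_3^3)$, so it acts as a cubic term rather than a quartic one, and $(f_4)$ dominates it. The potential enters the local part of this estimate only through its sign. The use of Morse indices for a priori bounds is due to Bahri and Lions \cite{BL}, and it has been combined with approximation schemes for problems with prescribed mass in \cite{CJ,CJS,SZ}. In our case the second variation contains a positive nonlocal term, and a blow-up argument would have no control of the rescaled potentials. We therefore work with integral estimates on balls $B_s(x)$ for which $s\int_{B_s(x)}u^2$ is of order one. These balls are selected in the manner of the doubling lemma of \cite{PQS}. Theorem \ref{T2} uses a Poho\v zaev inequality, and Theorem \ref{T3} uses the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jean}.

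Section 2 sets up the variational framework and the perturbation. Section 3 produces solutions of the perturbed problems. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5.

\section{Preliminaries and functional setting}

From now on $(V)$, $(f_1)$, $(f_2)$ and $(f_4)$ are in force. Note that $(f_3)$ implies $(f_4)$, because it gives $F(t)\ge c|t|^\mu$ for $|t|\ge1$. We use the following conventions.
\begin{itemize}
\item Functions on $\Omega$ are extended by zero. Integrals are over $\R^3$ unless indicated, and $\|\cdot\|_q$ is the norm of $L^q$.
\item $u^+=\max\{u,0\}$, $u^-=\min\{u,0\}$, and $B_s(x)$ is the open ball with centre $x$ and radius $s$.
\item $C,C_j,C_L,\dots$ are positive constants. They do not depend on the perturbation index $n$ unless written $C(n)$.
\end{itemize}

Let
\[
E=\Big\{u\in H^1_0(\Omega):\int Vu^2<\infty\Big\},\qquad \|u\|_E^2=\int(|\na u|^2+Vu^2).
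\]
We have $\|u\|_2\le C\|u\|_E$. Otherwise $(V)$ would give a sequence converging in $L^2$ to a function of norm one and converging to $0$ in $L^6$. Thus $E$ is a separable Hilbert space, compactly embedded in $L^q$ for $2\le q<6$. Compactness in $L^2$ also gives
\begin{equation}\label{tail}
\int_{|x|>R}u^2\le\tau(R)\|u\|_E^2\quad(u\in E),\qquad\text{where }\lim_{R\to\infty}\tau(R)=0.
\end{equation}

For $g\in L^{6/5}(\Omega)$ let $\psi_g\in\mathcal D^{1,2}_0(\Omega)$ be the weak solution of $-\Delta\psi=g$. Put
\[
D(g,h)=\int\na\psi_g\cdot\na\psi_h=\int h\psi_g,\qquad \phi_u=\psi_{u^2}.
\]
Then $\phi_u\ge0$, and $D$ is a symmetric bilinear form which by the Sobolev inequality satisfies
\begin{equation}\label{D}
0\le D(g,g)\le C\|g\|_{6/5}^2.
\end{equation}
By a solution of \eqref{SP} we mean a pair $(u,\phi_u)$, where $u$ is a critical point of the energy $I\in C^1(E,\R)$,
\[
I(u)=\frac12\|u\|_E^2+\frac\la4D(u^2,u^2)-\int F(u).
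\]

Fix $r\in(\max\{p,4\},6)$ and nonnegative $\varrho_n\in C_0^\infty(1,1+\frac1n)$ with integral one. Define
\[
f_n(t)=\int_\R f(st)\varrho_n(s)\,ds+\frac1n|t|^{r-2}t,\qquad F_n(t)=\int_0^tf_n.
\]
Then $f_n\to f$ locally uniformly, and $f_n$ is odd if $f$ is. When $(f_5)$ is assumed, we enlarge $t_0$ so that $tf(t)>0$ for $|t|\ge t_0$, and then decrease $\delta$ so that $\delta\le1$.

\begin{lemma}\label{Lf}
\begin{itemize}
\item[\rm(1)] For all $\e,L>0$,
\[
|f_n(t)|\le\e|t|+C_\e|t|^{r-1},\qquad tf_n(t)\ge L|t|^3-C_Lt^2.
\]
\item[\rm(2)] $f_n\in C^1(\R)$, $f_n'(0)=0$, $|f_n'(t)|\le C(n)(1+|t|^{r-2})$, and
\[
\tfrac14tf_n(t)-F_n(t)\ge C(n)^{-1}|t|^r-C(n)t^2.
\]
\item[\rm(3)] Under $(f_5)$, $t^2f_n'(t)\ge(1+\delta)tf_n(t)>0$ for $|t|\ge t_0$, and $(2+\delta)F_n(t)\le tf_n(t)+Ct^2$ for all $t$.
\item[\rm(4)] Under $(f_3)$ with $\mu<4$, $tf_n(t)\ge\mu F_n(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
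The inequalities in (1) and (4) hold for $f$. They pass to $f_n$ by averaging over $s\in(1,2)$, since $r>4$.

For $t\neq0$, the integral in the definition of $f_n$ has derivative $-t^{-1}\int f(st)(s\varrho_n(s))'\,ds$. With $(f_1)$ and $(f_2)$ this gives the first three claims of (2). The last claim follows from $r>\max\{p,4\}$.

Under $(f_5)$, the function $f_n(t)/|t|^{1+\delta}$ is nondecreasing on both half-lines $|t|\ge t_0$, which is the first claim of (3). It follows that $tf_n(t)-(2+\delta)F_n(t)$ is nondecreasing in $|t|$ on each of them. For $|t|\le t_0$ this function is at least $-Ct^2$ by (1).
\end{proof}

Let $I_n$ be the functional $I$ with $F$ replaced by $F_n$. By Lemma \ref{Lf}(2), $I_n\in C^2(E,\R)$, and
\begin{equation}\label{hess}
\begin{gathered}
I_n''(u)[\varphi,\varphi]=Q_u(\varphi)+2\la D(u\varphi,u\varphi),\\
Q_u(\varphi):=\|\varphi\|_E^2+\int\big(\la\phi_u-f_n'(u)\big)\varphi^2.
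\end{gathered}
\end{equation}
The Morse index $\ind(u)$ of a critical point is the supremum of the dimensions of the subspaces on which the second derivative is negative definite.

\begin{lemma}\label{Lc}
\begin{itemize}
\item[\rm(1)] Each $I_n$ satisfies the {\rm(PS)} condition.
\item[\rm(2)] Suppose that, along a sequence $n\to\infty$, $I_n'(u_n)=0$ and $\{u_n\}$ is bounded in $E$. Then a subsequence converges in $E$ to a critical point $u$ of $I$, and $I_n(u_n)\to I(u)$ along it.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (2). Along a subsequence, $u_n\to u$ weakly in $E$, a.e., and strongly in $L^2\cap L^r$, with $|u_n|\le g$ for some $g\in L^2\cap L^r$. By dominated convergence, $f_n(u_n)\to f(u)$ in $L^2(\{g\le1\})$ and in $L^{r/(r-1)}(\{g>1\})$, hence in $E^*$. Likewise $F_n(u_n)\to F(u)$ in $L^1$. By \eqref{D}, $\phi_{u_n}\to\phi_u$ in $L^6$, so $\phi_{u_n}u_n\to\phi_uu$ in $E^*$. The equation $I_n'(u_n)=0$ now shows that $u_n\to u$ in $E$, and (2) follows.

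For (1), fix $n$. Lemma \ref{Lf}(2) gives
\[
I_n(u)-\tfrac14\langle I_n'(u),u\rangle\ge\tfrac14\|u\|_E^2+C(n)^{-1}\|u\|_r^r-C(n)\|u\|_2^2.
\]
By \eqref{tail} and H\"older's inequality, $\|u\|_2^2\le\tau(R)\|u\|_E^2+C_R\|u\|_r^2$. Taking $R$ large, we see that (PS) sequences are bounded. They have convergent subsequences by the argument used for (2).
\end{proof}

\section{Solutions of the perturbed problems}

\subsection{A minimax principle with an index bound}

For $\Psi\in C^1(E,\R)$ write $\Psi^c=\{\Psi\le c\}$ and $K_c=\{\Psi=c,\ \Psi'=0\}$. We recall the deformation theorem \cite[Theorem A.4]{Rab}, whose proof uses (PS) only at levels near $c$.

\medskip\noindent{\bf Theorem A.} {\it Let $\Psi\in C^1(E,\R)$ satisfy {\rm(PS)} at all positive levels, let $c>0$, and let $U\supset K_c$ be open (possibly empty, if $K_c$ is). Then there are $\e>0$ and $T\in C(E,E)$, odd if $\Psi$ is even, such that $\Psi\circ T\le\Psi$, $T=id$ on $\Psi^0$, and $T(\Psi^{c+\e}\setminus U)\subset\Psi^{c-\e}$.}
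\medskip

Let $M_0\subset M\subset\R^k$ be compact, let $\gamma_0\in C(M,E)$, and put
\[
\Gamma=\{\gamma\in C(M,E):\gamma=\gamma_0\text{ on }M_0\}.
\]
In the \emph{symmetric case} we assume in addition that $\Psi$ is even, $\Psi(0)\le0$, $M=-M$, $M_0=-M_0$ and $\gamma_0$ is odd, and we admit only odd maps in $\Gamma$.

\begin{lemma}\label{Lmm}
Let $\Psi\in C^2(E,\R)$ satisfy {\rm(PS)} at all positive levels. Suppose that $\Psi\le0$ on $\gamma_0(M_0)$ and
\[
c:=\inf_{\gamma\in\Gamma}\max_M\Psi\circ\gamma>0.
\]
Then some $u\in K_c$ has $\ind(u)\le k$.
\end{lemma}

\begin{proof}
The set $K_c$ is compact, and it is nonempty by Theorem A. Suppose all its points have index greater than $k$. Then there are balls $B_{s_i}(z_i)\subset E$, $1\le i\le N$, whose union $U$ contains $K_c$, subspaces $Y_i$ of dimension $k+1$, and $\beta>0$ such that
\[
\Psi(w)>0,\qquad\Psi''(w)[y,y]\le-\beta\|y\|_E^2\qquad\text{for }w\in B_{4s_i}(z_i),\ y\in Y_i.
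\]
Take $\e$ and $T$ from Theorem A for this $U$. Let $h=N^{-1}\min_is_i$, and choose $\e_1>0$ with $(1+Nh)\e_1<\min\{\e,\beta h^2/2\}$. Let $\zeta_i\in C(E,[0,1])$ equal $1$ on $B_{2s_i}(z_i)$ and $0$ outside $B_{3s_i}(z_i)$.

Start from $\gamma^0\in\Gamma$ with $\Psi\circ\gamma^0\le c+\e_1$. Given $\gamma^{i-1}$, let $P(\theta)$ be the orthogonal projection of $\na\Psi(\gamma^{i-1}(\theta))$ onto $Y_i$. The image of a polynomial map $\R^k\to Y_i$ has measure zero in $Y_i$. Approximating $P$ by such a map and adding a small constant vector, we get a continuous $q:M\to Y_i\setminus\{0\}$ with $\|P-q\|_E\le\e_1$. The unit vector $e=-q/\|q\|_E$ satisfies $\langle\Psi'(\gamma^{i-1}(\theta)),e(\theta)\rangle\le\e_1$. Set
\[
\gamma^i(\theta)=\gamma^{i-1}(\theta)+h\zeta_i(\gamma^{i-1}(\theta))e(\theta).
\]
In the symmetric case, subtract also $h\zeta_i(-\gamma^{i-1}(\theta))e(-\theta)$, so that $\gamma^i$ is odd. The ball $B_{4s_i}(z_i)$ then does not contain $0$, so it is disjoint from its reflection, and at most one of the two corrections is nonzero.

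In either case $\gamma^i\in\Gamma$ and $\|\gamma^i-\gamma^{i-1}\|_E\le h$. Taylor's formula gives
\[
\Psi(\gamma^i(\theta))\le\Psi(\gamma^{i-1}(\theta))+h\e_1-\tfrac12\beta h^2\zeta_i(\gamma^{i-1}(\theta))^2.
\]
Thus $\Psi\circ\gamma^N\le c+\e$. If $\gamma^N(\theta)\in B_{s_i}(z_i)$, then $\gamma^{i-1}(\theta)\in B_{2s_i}(z_i)$, and therefore
\[
\Psi(\gamma^N(\theta))\le c+(1+Nh)\e_1-\tfrac12\beta h^2<c.
\]
Hence $T\circ\gamma^N\in\Gamma$ and $\Psi\circ T\circ\gamma^N<c$ on $M$, a contradiction.
\end{proof}

\subsection{A barrier at the cones}

By Lemma \ref{Lf}(1) and the embeddings of $E$, there is $\sigma>0$, independent of $n$ and $\la$, such that
\begin{equation}\label{small}
\int\big(|f_n(v)v|+|F_n(v)|\big)\le\tfrac14\|v\|_E^2\qquad\text{whenever }\|v\|_r^r\le2\sigma.
\end{equation}
Let $\chi(s)=(\log^+(\sigma/s))^3$, a $C^2$ function on $(0,\infty)$. Let $\omega\in C^\infty(\R)$ be nondecreasing, with $\omega(s)=s$ for $s\ge0$ and $\omega(s)=-1$ for $s\le-2$. Define
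\[
\Psi_n(u)=\omega\Big(I_n(u)-\chi(\|u^+\|_r^r)-\chi(\|u^-\|_r^r)\Big)
\]
if $u$ changes sign, and $\Psi_n(u)=-1$ otherwise. Since $\chi(0+)=\infty$, we have $\Psi_n=-1$ near every function that does not change sign. The maps $u\mapsto\|u^\pm\|_r^r$ are $C^2$, so $\Psi_n\in C^2(E,\R)$. Moreover $\Psi_n\le\max\{I_n,0\}$, and $\Psi_n$ is even if $f$ is odd.

\begin{lemma}\label{Lb}
The functional $\Psi_n$ satisfies {\rm(PS)} at all positive levels. If $\Psi_n(u)>0$ and $\Psi_n'(u)=0$, then $\|u^\pm\|_r^r>2\sigma$ and $\Psi_n=I_n$ near $u$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_n(u)>0$ and $d:=\|u^+\|_r^r\le2\sigma$. By \eqref{small} and $\phi_u\ge0$,
\[
\langle\Psi_n'(u),u^+\rangle=\langle I_n'(u),u^+\rangle-rd\chi'(d)\ge\tfrac12\|u^+\|_E^2+3r\big(\log^+(\sigma/d)\big)^2.
\]
If $d\ge\sigma/3$, then $\|\Psi_n'(u)\|\ge\frac12\|u^+\|_E\ge C^{-1}\sigma^{1/r}$. If $d<\sigma/3$, then $\|\Psi_n'(u)\|\ge\frac12\|u^+\|_E+3r/\|u^+\|_E\ge1$. The same applies to $u^-$.

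Consequently, critical points at positive levels, and all but finitely many terms of a (PS) sequence at a positive level, lie in the open set $\{\Psi_n>0,\ \|u^\pm\|_r^r>2\sigma\}$. On this set $\Psi_n=I_n$, and Lemma \ref{Lc}(1) completes the proof.
\end{proof}

\subsection{Existence of solutions with bounded index}

Let $\{e_i\}$ be an orthonormal basis of $E$. For $k\ge2$ put
\[
a_k=\inf\Big\{\tfrac14\|u\|_E^2:\ \|u\|_r^r=2\sigma,\ u\perp e_i\text{ for }i\le k-2\Big\}.
\]
Then $a_k>0$, and $a_k\to\infty$ because $E$ embeds compactly in $L^r$.

\begin{proposition}\label{Pex}
Let $k=2$, or let $f$ be odd and $k\ge2$. For each $\Lambda>0$ there is $b_k$ such that, for all $n$ and all $\la\in(0,\Lambda]$, the functional $I_n$ has a critical point $u$ with
\[
a_k\le I_n(u)\le b_k,\qquad\|u^\pm\|_r^r>2\sigma,\qquad\ind(u)\le k.
\]
It also has a nonnegative and a nonpositive critical point, each with energy in $[a_2,b_2]$ and index at most $1$.
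\end{proposition}

\begin{proof}
{\bf Step 1. The map $\gamma_0$.} We use the scaling of \cite{Ruiz,LWZ}. Let $x_0\in\Omega$ be a Lebesgue point of $V$, and let $w_1,\dots,w_k\in C_0^\infty(B_1(0))$ be nonnegative and nonzero, with disjoint supports. For large $R$ put
\[
v_i(x)=R^2w_i(R(x-x_0)),\qquad\gamma_0(\theta)=\sum_{i=1}^k\theta_iv_i.
\]
If $|\theta|=1$ and $u=\gamma_0(\theta)$, then
\[
\|\na u\|_2^2+\|u\|_{12/5}^4\le CR^3,\qquad\int(1+V)u^2\le CR,\qquad\|u\|_3^3\ge C^{-1}R^3.
\]
By \eqref{D} and Lemma \ref{Lf}(1), $I_n(u)\le(C_1-L/C_2)R^3+C_LR$, where $C_1,C_2$ do not depend on $L$, $R$ or $\la\le\Lambda$. Choosing first $L$ and then $R$ large, we get $I_n(\gamma_0(\theta))<0$ for $|\theta|=1$, all $n$ and all $\la\le\Lambda$. By \eqref{small} this forces
\begin{equation}\label{big}
\|\gamma_0(\theta)\|_r^r>2\sigma\qquad\text{for }|\theta|=1.
\end{equation}
By Lemma \ref{Lf}(1) there is also $b_k>0$ with $I_n(\gamma_0(\theta))\le b_k$ for $|\theta|\le1$, all $n$ and all $\la\le\Lambda$.

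{\bf Step 2. Linking.} If $f$ is odd, let $M$ be the closed unit ball of $\R^k$ and work in the symmetric case. Otherwise let $M=\{\theta\in\R^2:\theta_1\ge0\ge\theta_2,\ |\theta|\le1\}$. In both cases take $M_0=\partial M$. Then $\Psi_n\le0$ on $\gamma_0(M_0)$, since each function in this set has negative energy or does not change sign. We claim that for every $\gamma\in\Gamma$ the set $\gamma(M)$ contains a function $u$ with
\begin{equation}\label{link}
\|u^+\|_r^r=\|u^-\|_r^r=\sigma,\qquad u\perp e_i\ \text{ for }i\le k-2.
\end{equation}

In the nonsymmetric case, the map $\theta\mapsto(\|\gamma(\theta)^+\|_r^r,\|\gamma(\theta)^-\|_r^r)$ agrees on $\partial M$ with $\theta\mapsto(|\theta_1|^r\|v_1\|_r^r,|\theta_2|^r\|v_2\|_r^r)$. By \eqref{big}, the latter map takes the value $(\sigma,\sigma)$ at exactly one point of $M$, and this point is interior and regular. So both maps have degree $\pm1$ at $(\sigma,\sigma)$, which proves the claim.

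In the symmetric case, $\mathcal O=\{|\theta|<1:\|\gamma(\theta)\|_r^r<2\sigma\}$ is a symmetric open neighbourhood of $0$. By \eqref{big}, $\|\gamma\|_r^r=2\sigma$ on $\partial\mathcal O$. The odd map
\[
\big((\gamma,e_1)_E,\dots,(\gamma,e_{k-2})_E,\ \|\gamma^+\|_r^r-\|\gamma^-\|_r^r\big):\partial\mathcal O\to\R^{k-1}
\]
has a zero by the Borsuk-Ulam theorem, which again proves the claim.

If $u$ satisfies \eqref{link}, then $\Psi_n(u)=I_n(u)\ge\frac14\|u\|_E^2\ge a_k$ by \eqref{small}. Therefore
\begin{equation}\label{level}
a_k\le c_{n,k}(\la):=\inf_{\gamma\in\Gamma}\max_M\Psi_n\circ\gamma\le b_k.
\end{equation}
Lemmas \ref{Lmm} and \ref{Lb} now give the sign-changing critical point.

{\bf Step 3. Solutions of one sign.} Let $I_n^+$ be $I_n$ with $F_n(u)$ replaced by $F_n(u^+)$. It is of class $C^2$ because $f_n'(0)=0$. It satisfies (PS) by the proof of Lemma \ref{Lc}(1), with $u^+$ in place of $u$ in the $L^2$ and $L^r$ norms. Apply Lemma \ref{Lmm} to $I_n^+$ with $M=[0,1]$, $M_0=\{0,1\}$ and $\gamma_0(\theta)=\theta v_1$, where $v_1$ comes from Step 1 with $k=2$. Every admissible path meets $\{\|u\|_r^r=2\sigma\}$, where $I_n^+\ge a_2$. We obtain a critical point $u$ with level in $[a_2,b_2]$ and index at most $1$. Testing with $u^-$ gives $u\ge0$, so $I_n$ and $I_n^+$ have the same value and the same first and second derivatives at $u$. The nonpositive solution is found in the same way.
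\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section we assume $(f_5)$ and fix $\la>0$ and $k\ge1$. Throughout Subsections 4.1 and 4.2, $u$ is a critical point of some $I_n$ with $\ind(u)\le k$. Constants may depend on $k$, $\la$, $f$, $V$ and $\Omega$, but not on $n$ or $u$.

\subsection{Stable balls}

Put
\[
m(x,s)=s\int_{B_s(x)}u^2,\qquad w=(|u|-t_0)^+\operatorname{sgn}u\in E.
\]
Given $x\in\R^3$ and $s>0$, let $\eta(y)=\min\{1,(2-|y-x|/s)^+\}$. We call the ball $B_{2s}(x)$ \emph{stable} if
\[
Q_u(\eta w)+2\la(k+1)D(\eta uw,\eta uw)\ge0,
\]
and \emph{unstable} otherwise.

\begin{lemma}\label{Lcount}
A family of pairwise disjoint unstable balls has at most $k$ members.
\end{lemma}

\begin{proof}
Suppose there are $k+1$ such balls, and let $\varphi_i=\eta_iw$ be the corresponding functions. For $\varphi=\sum t_i\varphi_i$ we have $Q_u(\varphi)=\sum t_i^2Q_u(\varphi_i)$. The Cauchy-Schwarz inequality gives $D(u\varphi,u\varphi)\le(k+1)\sum t_i^2D(u\varphi_i,u\varphi_i)$. By \eqref{hess}, $I_n''(u)[\varphi,\varphi]<0$ unless all $t_i$ vanish. This contradicts $\ind(u)\le k$.
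\end{proof}

Fix an integer $N_0$ such that each ball of radius $2s$ is covered by $N_0$ balls of radius $s/2$ with centres in it.

\begin{lemma}\label{Lstable}
There is $C_0$ such that, if $B_{2s}(x)$ is stable and $m(x,2s)\le4N_0$, then
\[
\int_{B_s(x)}|f_n(u)u|\le C_0(1+s^{-2})\int_{B_{2s}(x)}u^2.
\]
\end{lemma}

\begin{proof}
Write $B=B_{2s}(x)$ and test the equation with $\eta^2w$. We have
\[
\na u\cdot\na(\eta^2w)=|\na(\eta w)|^2-w^2|\na\eta|^2,\qquad uw\ge w^2,\qquad V+\la\phi_u\ge0.
\]
Therefore
\[
Q_u(\eta w)\le\int w^2|\na\eta|^2+\int\eta^2\big(f_n(u)w-f_n'(u)w^2\big).
\]
Where $|u|>t_0$, Lemma \ref{Lf}(3) gives
\[
f_n(u)w-f_n'(u)w^2\le\frac{f_n(u)}u\big(t_0|w|-\delta w^2\big).
\]
There is $t_1=t_1(t_0,\delta)>t_0$ such that the last bracket is at most $-\frac\delta2u^2$ when $|u|\ge t_1$. When $|u|\le t_1$ we have $|f_n(u)|\le C|u|$. Hence, everywhere,
\[
f_n(u)w-f_n'(u)w^2\le-\frac\delta2|f_n(u)u|+Cu^2,
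\]
and so
\begin{equation}\label{Q}
Q_u(\eta w)\le(s^{-2}+C)\int_Bu^2-\frac\delta2\int\eta^2|f_n(u)u|.
\end{equation}

For the nonlocal term, \eqref{D} and two applications of H\"older's inequality give
\[
D(\eta uw,\eta uw)\le C\|\eta u^2\|_{6/5}^2\le C\|u\|_{L^{3/2}(B)}\int\eta^2|u|^3\le Cm(x,2s)^{1/2}\int\eta^2|u|^3.
\]
Since $m(x,2s)\le4N_0$, Lemma \ref{Lf}(1) with $L$ large yields
\[
2\la(k+1)D(\eta uw,\eta uw)\le\frac\delta4\int\eta^2|f_n(u)u|+C\int_Bu^2.
\]
Adding this to \eqref{Q} and using stability proves the lemma.
\end{proof}

Define the closed sets
\[
Z_s=\{x\in\R^3:m(x,s)\ge1\}.
\]
They increase with $s$, and they are empty when $s\|u\|_2^2<1$. By H\"older's inequality, with $c_0=(4\pi/3)^{-1/2}$,
\begin{equation}\label{heavy}
\int_{B_s(x)}|u|^3\ge c_0s^{-3}\qquad\text{for }x\in Z_s.
\end{equation}

\begin{lemma}\label{Lcover}
There is $s_0\in(0,\frac18]$, independent of $n$ and $u$, such that for each $s\le s_0$ the set $Z_s$ is covered by $k$ balls of radius $8s$.
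\end{lemma}

\begin{proof}
Suppose that $x\in Z_s$, $m(x,2s)\le4N_0$ and $B_{2s}(x)$ is stable. By \eqref{heavy} and Lemmas \ref{Lf}(1) and \ref{Lstable},
\[
Lc_0s^{-3}\le\big(C_0(1+s^{-2})+C_L\big)\frac{2N_0}s.
\]
Taking $L=4N_0C_0/c_0$, we find $s^2\ge C_0/(C_0+C_L)$. Choose $s_0\le\frac18$ so small that this fails for $s\le s_0$.

Now let $s\le s_0$ and $x\in Z_s$. If $B_{2s}(x)$ does not meet $Z_{s/2}$, then $m(x,2s)\le4N_0$ by the choice of $N_0$, and so $B_{2s}(x)$ is unstable. Otherwise pick $x'\in B_{2s}(x)\cap Z_{s/2}$ and repeat the argument with $(x',s/2)$ in place of $(x,s)$. Note that $B_{4(s/2)}(x')\subset B_{4s}(x)$. The process stops, because $Z_s$ is empty for small $s$.

Thus $B_{4s}(x)$ contains an unstable ball for every $x\in Z_s$. By Lemma \ref{Lcount}, a subset of $Z_s$ whose points are at mutual distance at least $8s$ has at most $k$ elements. A maximal such subset provides the centres of the required balls.
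\end{proof}

\subsection{Estimate of the mass}

\begin{lemma}\label{Llocal}
For every $R>0$ and $x\in\R^3$,
\[
\int_{B_R(x)}u^2\le C_R(1+\|u\|_3).
\]
\end{lemma}

\begin{proof}
Let $s\le s_0$. By Lemma \ref{Lcover}, $Z_s$ is covered by $Ck$ balls of radius $s/4$. If one of them contains a point $y\notin Z_{s/2}$, it lies in $B_{s/2}(y)$, and the integral of $u^2$ over it is less than $2/s$. Hence
\[
\int_{Z_s\setminus Z_{s/2}}u^2\le\frac Cs.
\]
If $Z_{s_0}\ne\emptyset$, let $s_*$ be the smallest of the numbers $2^{-j}s_0$, $j\ge0$, for which $Z_{s_*}\ne\emptyset$. Summing over the dyadic radii between $s_*$ and $s_0$ and using \eqref{heavy}, we get
\[
\int_{Z_{s_0}}u^2\le\frac C{s_*}\le C\|u\|_3.
\]
The resulting bound is trivially true if $Z_{s_0}$ is empty.

A ball of radius $s_0/2$ either lies in $Z_{s_0}$, or lies in $B_{s_0}(y)$ for some $y\notin Z_{s_0}$. So the integral of $u^2$ over it is at most $C\|u\|_3+1/s_0$. The lemma follows by covering $B_R(x)$ with such balls.
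\end{proof}

\begin{proposition}\label{Pmass}
We have
\[
\|u\|_2^2\le C(1+\|u\|_3)\qquad\text{and}\qquad D(u^2,u^2)\le C(1+\|u\|_3^3).
\]
\end{proposition}

\begin{proof}
Let
\[
X=Z_{s_0}\cup\{x:B_{s_0}(x)\text{ is unstable}\}.
\]
By Lemmas \ref{Lcount} and \ref{Lcover}, $X$ is covered by $2k$ balls of radius $8s_0\le1$. Let $\zeta=\min\{1,\operatorname{dist}(\cdot,X)\}$, with $\zeta\equiv1$ if $X$ is empty. Then $\{\zeta<1\}$ is covered by $2k$ balls of radius $2$.

Take a maximal $(s_0/2)$-separated subset $\{x_i\}$ of $\R^3\setminus X$. The balls $B_{s_0/2}(x_i)$ cover $\{\zeta>0\}$. The balls $B_{s_0}(x_i)$ have bounded overlap, are stable, and satisfy $m(x_i,s_0)<1$. Summing Lemma \ref{Lstable} over $i$ gives
\[
\int\zeta^2|f_n(u)u|\le C\|u\|_2^2.
\]
Testing the equation with $\zeta^2u$, we deduce that
\[
\|\zeta u\|_E^2\le\int u^2|\na\zeta|^2+\int\zeta^2f_n(u)u\le C_1\|u\|_2^2.
\]
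Choose $R$ with $C_1\tau(R)\le\frac12$ and apply \eqref{tail} to $\zeta u$. This gives
\[
\|u\|_2^2\le\frac12\|u\|_2^2+\int_{B_R(0)}u^2+\int_{\{\zeta<1\}}u^2,
\]
and Lemma \ref{Llocal} yields the first inequality. The second follows from it, since by \eqref{D} and interpolation
\[
D(u^2,u^2)\le C\|u\|_{12/5}^4\le C\|u\|_2^2\|u\|_3^2.\qedhere
\]
\end{proof}

\subsection{The a priori bound and passage to the limit}

\begin{proposition}\label{Pbound}
For every $b>0$ there is $C$, independent of $n$, such that $\|u\|_E\le C$ for all critical points $u$ of $I_n$ with $I_n(u)\le b$ and $\ind(u)\le k$.
\end{proposition}

\begin{proof}
Put $G=\int f_n(u)u=\|u\|_E^2+\la D(u^2,u^2)$. By Lemma \ref{Lf}(3),
\begin{align*}
b\ge I_n(u)&=\frac G2-\frac\la4D(u^2,u^2)-\int F_n(u)\\
&\ge\Big(\frac12-\frac1{2+\delta}\Big)G-\frac\la4D(u^2,u^2)-C\|u\|_2^2.
\end{align*}
Proposition \ref{Pmass} therefore gives $G\le C_2(1+\|u\|_3^3)$. On the other hand, Lemma \ref{Lf}(1) with $L=C_2+1$, together with Proposition \ref{Pmass}, gives
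\[
G\ge(C_2+1)\|u\|_3^3-C(1+\|u\|_3).
\]
Hence $\|u\|_3\le C$, and then $\|u\|_E^2\le G\le C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $k=2$, or let $k\ge2$ be arbitrary if $f$ is odd. Let $u_n$ be the sign-changing critical point of $I_n$ given by Proposition \ref{Pex}. By Proposition \ref{Pbound}, $\{u_n\}$ is bounded in $E$. By Lemma \ref{Lc}(2), a subsequence converges in $E$ to a critical point $u$ of $I$ with
\[
I(u)\ge a_k,\qquad\|u^\pm\|_r^r\ge2\sigma.
\]
So $u$ changes sign. If $f$ is odd, we obtain a sequence of such solutions with energies tending to $+\infty$, because $a_k\to\infty$.

Applied to the critical points of one sign in Proposition \ref{Pex}, the same argument gives a nonnegative and a nonpositive solution, each with energy at least $a_2>0$.
\end{proof}

Corollary \ref{C1} is the special case $f(u)=|u|^{p-2}u$.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

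We now assume $(f_3)$ with $\mu\in(3,4)$, and we do not assume $(f_5)$. Fix $k$ as in Proposition \ref{Pex}. As in the proof of Theorem \ref{T1}, it is enough to find, for infinitely many $n$, critical points of $\Psi_n$ with levels in $[a_k,b_k]$ that stay bounded in $E$. By Lemma \ref{Lb} these are critical points of $I_n$ with $\|u^\pm\|_r^r>2\sigma$.

For such a point $u$ write $N=\la D(u^2,u^2)$. Lemma \ref{Lf}(4) gives
\[
\|u\|_E^2+N=\int f_n(u)u\ge\mu\int F_n(u)\ge\mu\Big(\frac12\|u\|_E^2+\frac N4-b_k\Big),
\]
which can be written as
\begin{equation}\label{ARb}
\kappa_\mu\|u\|_E^2\le N+\frac{4\mu b_k}{4-\mu}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Since $V\ge0$, we may increase $\kappa$ and assume $2\le\kappa<\kappa_\mu$. Let $u$ be the sign-changing critical point of $I_n$ from Proposition \ref{Pex}. As $V$ is locally bounded and $f_n$ is subcritical, $u$ and $\phi_u$ belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and hence to $C^1$.

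Let $\xi\in C_0^\infty(\R^3,[0,1])$ equal $1$ near $0$, and put $\xi_R(x)=\xi(x/R)$. Integrating by parts, we have as $R\to\infty$
\begin{gather*}
\int(-\Delta u)\,\xi_R\,x\cdot\na u\to-\frac12\|\na u\|_2^2,\qquad
\int f_n(u)\,\xi_R\,x\cdot\na u\to-3\int F_n(u),\\
\la\int\phi_uu\,\xi_R\,x\cdot\na u=-\frac32N-\frac\la2\int(-\Delta\phi_u)\,\xi_R\,x\cdot\na\phi_u+o(1)\to-\frac54N.
\end{gather*}
By the equation, it follows that
\begin{equation}\label{poh}
Y:=\lim_{R\to\infty}2\int Vu\,\xi_R\,x\cdot\na u=\|\na u\|_2^2+\frac52N-6\int F_n(u).
\end{equation}

Let $\zeta\in C^\infty(\R^3,[0,1])$ vanish on $B_{R_0+1}(0)$ and equal $1$ outside $B:=B_{R_0+2}(0)$. Condition $(V_2)$, tested with $\psi=\zeta\xi_Ru^2$, reads
\[
\int V\,(3\psi+x\cdot\na\psi)\le\kappa\int V\psi.
\]
Letting $R\to\infty$ and using the boundedness of $V$ on $B$, we get
\[
Y\le(\kappa-3)\int Vu^2+\mathcal E,\qquad\mathcal E:=C\int_B\big(u^2+|u||\na u|\big).
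\]
In \eqref{poh} we substitute $\int F_n(u)=\frac12\|u\|_E^2+\frac14N-I_n(u)$. Since $I_n(u)>0$, we arrive at
\[
N\le2\|\na u\|_2^2+\kappa\int Vu^2+\mathcal E\le\kappa\|u\|_E^2+\mathcal E.
\]
Because $\kappa<\kappa_\mu$, this inequality and \eqref{ARb} give $\|u\|_E^2+N\le C(1+\mathcal E)$.

Finally, testing $-\Delta\phi_u=u^2$ with a fixed cut-off function equal to $1$ on $B$ gives $\int_Bu^2\le CN^{1/2}$. Thus
\[
\mathcal E\le C\big(N^{1/2}+N^{1/4}\|u\|_E\big)\le C\big(1+\|u\|_E^2+N\big)^{3/4}.
\]
Hence $\|u\|_E$ is bounded independently of $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Fix $\Lambda\in\mathbb N$ and write $\Psi_{n,\la}$ for $\Psi_n$. The class $\Gamma$ in \eqref{level} does not depend on $\la\in(0,\Lambda]$, and $\Psi_{n,\la}$ is nondecreasing in $\la$. So $c_n(\la):=c_{n,k}(\la)$ is nondecreasing, with values in $[a_k,b_k]$.

Let $c_n$ be differentiable at $\la<\Lambda$, and put $c=c_n(\la)$ and $d=c_n'(\la)$. We claim that $\Psi_{n,\la}$ has a critical point at level $c$ outside the open set
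\[
U=\{u\in E:D(u^2,u^2)>4(d+3)\}.
\]
If not, take $\e$ and $T$ from Theorem A for this $U$. For small $h>0$ there is $\gamma\in\Gamma$ with
\[
\Psi_{n,\la}\circ\gamma\le\Psi_{n,\la+h}\circ\gamma\le c+(d+2)h\le c+\e.
\]
If $u\in\gamma(M)\cap U$ and $\Psi_{n,\la}(u)>0$, then
\[
\Psi_{n,\la}(u)=\Psi_{n,\la+h}(u)-\frac h4D(u^2,u^2)\le c-h.
\]
Hence $\Psi_{n,\la}\circ T\circ\gamma<c$ on $M$. This contradicts the definition of $c$, and the claim follows.

By Fatou's lemma, $\int_0^\Lambda\liminf_nc_n'(\la)\,d\la\le b_k$. So for almost every $\la\in(0,\Lambda)$ all the derivatives $c_n'(\la)$ exist and a subsequence of them is bounded. Along this subsequence, the critical points given by the claim are bounded in $E$ by \eqref{ARb}. The union of the exceptional sets over all $k$ and $\Lambda$ has measure zero, and the theorem follows.
\end{proof}

\end{document}
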